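\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Conj}{Conjecture}
\newtheorem{Rule}{Rule}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\hy}{\hat{y}}
\newcommand{\II}{\mathbf{I}}

\begin{document}
\title[Log-Concavity of Cluster Monomials]{Superposition of Matchings and Log-Concavity for Cluster Monomials of Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Chen, Huang and Sun that cluster monomials of type $A_n$ have log-concave and unimodal Laurent coefficients in every cluster. By superimposing perfect matchings of graphs glued from tiles, we prove it for every acyclic seed of even rank, in a stronger form that allows all lattice directions and all products of cluster variables. When boundary coefficients are retained, this stronger form holds for acyclic seeds of every rank. The conjecture as a whole is false: we give counterexamples for every odd $n\geq 5$ and every $n\geq 10$.
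\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ1,FZ2} are generated by \emph{cluster variables}, which are grouped into overlapping \emph{clusters}. A \emph{cluster monomial} is a product of variables from one cluster. It is a Laurent polynomial in any other cluster, and in the skew-symmetric case its coefficients are nonnegative \cite{LS}. In type $A_n$ these coefficients count perfect matchings, as was found by Carroll and Price (see \cite{Propp}). For the bipartite seed, Musiker \cite{Mus} built the relevant graphs out of tiles. He verified the exchange relations by superimposing two matchings and swapping parts of them, a form of Kuo's condensation \cite{Kuo}. Musiker and Schiffler \cite{MS} gave such graphs for all seeds.

Once the coefficients are known to be nonnegative, one may ask about their shape. Let $f=\sum_u a_ux^u$ be a Laurent polynomial with $a_u\geq 0$. A \emph{line} of $f$ is a sequence $(a_{u+tw})_{t\in\z}$, where $u$ and $w\neq 0$ are integer vectors. It is a \emph{coordinate line} if $w$ is a standard basis vector. A sequence $(a_t)$ is \emph{log-concave} if $a_t^2\geq a_{t-1}a_{t+1}$ for all $t$, and has \emph{no internal zeros} if its support is an interval. These two properties together imply that it is unimodal. Motivated by Okounkov's work on log-concavity of multiplicities \cite{Ok}, Chen, Huang and Sun proposed the following (see \cite{CHS} and \cite[Conjecture 1.1]{Chen}).

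\begin{Conj}\label{conj}
In the coefficient-free cluster algebra of type $A_n$, expand any cluster monomial in any cluster. Then every coordinate line of the expansion is log-concave and unimodal.
\end{Conj}

They proved log-concavity for single cluster variables of type $A_n$ and for cluster monomials of type $A_2$. Recently Chen \cite{Chen} treated all cluster monomials when the initial cluster comes from a fan triangulation.

In this paper we show that swapping matchings, which yields identities in \cite{Mus}, also yields inequalities. It proves Conjecture \ref{conj} for a large class of seeds. At each of the two places where the argument needs a hypothesis, we find that the conjecture is false without it.

Our notation is as follows. Fix a convex $(n+3)$-gon. Each side or diagonal $ab$ has a variable $x_{ab}$, and these satisfy the Ptolemy relations. The variables of the sides are the \emph{boundary variables}, and setting them to $1$ gives the coefficient-free algebra. A triangulation $\TT=\{\tau_1,\dots,\tau_n\}$ gives a seed with cluster variables $x_k=x_{\tau_k}$, and all seeds arise in this way \cite{FZ2}. A triangle of $\TT$ is \emph{internal} if all three of its sides are diagonals. The seed is acyclic exactly when there is no internal triangle.

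For a multiset $\Gamma$ of diagonals let $x_\Gamma=\prod_{\gamma\in\Gamma}x_\gamma$. This is a cluster monomial when no two members of $\Gamma$ cross. A diagonal \emph{cuts a corner} of a triangle if it crosses both sides at that corner. We say that $\Gamma$ \emph{surrounds} a triangle if each of its three corners is cut by some member of $\Gamma$. Only an internal triangle can be surrounded.

\begin{Thm}\label{main}
Laurent expansions in type $A_n$ have the following four properties.
\begin{enumerate}
\item Suppose that $\Gamma$ surrounds no triangle of $\TT$. Expand $x_\Gamma$ in the cluster of $\TT$ and the boundary variables. Then every line of this expansion is log-concave and has no internal zeros.

\item If in addition $n$ is even, the same is true of the coefficient-free expansion. In particular, Conjecture \ref{conj} holds for every acyclic seed of even rank.

\item For every odd $n\geq 5$, Conjecture \ref{conj} fails for some acyclic seed. For the bipartite seed, log-concavity fails for every odd $n\geq 7$, and unimodality fails for every odd $n\geq 9$.

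\item For every $n\geq 10$, Conjecture \ref{conj} fails for a seed with exactly one internal triangle. For this seed, a term on a coordinate line of a cluster monomial can be an arbitrarily small fraction of both of its neighbors.
\end{enumerate}
\end{Thm}

In parts (1) and (2) the members of $\Gamma$ may cross, and the lines may have any direction.

\vspace{1em}
The paper is organized by rank. Section \ref{an} sets up the tiles and proves part (1) for all $n$. Section \ref{even} deduces part (2). Sections \ref{odd} and \ref{ten} contain the counterexamples for parts (3) and (4), all of which can be checked by hand. We close with the cases that remain open.

\begin{Rem}
A fan has no internal triangle, so for even $n$ part (2) extends the log-concavity and unimodality proved in \cite{Chen}. For odd $n$ the result of \cite{Chen} does not follow from ours. Part (3) shows that it cannot be extended from fans to all acyclic seeds.
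\end{Rem}

\section{$A_n$}\label{an}

In this section the boundary variables are retained. If $\tau$ is a side of a triangle $\Delta$, we write $\tau^+_\Delta$ and $\tau^-_\Delta$ for the sides of $\Delta$ that follow and precede $\tau$ in clockwise order.

\begin{Def}
The \emph{tile} of a diagonal $\tau\in\TT$ is the quadrilateral formed by the two triangles $\Delta,\Delta'$ that contain $\tau$. Its \emph{weight} is
$$\hy_\tau=\frac{x_{\tau^+_\Delta}\,x_{\tau^+_{\Delta'}}}{x_{\tau^-_\Delta}\,x_{\tau^-_{\Delta'}}}.$$
We identify a tile with its diagonal. For $e\in\z^n$ we write $\hy^e=\prod_k\hy_{\tau_k}^{e_k}$.
\end{Def}

Gluing in order the tiles crossed by a diagonal $\gamma$ gives a graph $G_\gamma$ whose perfect matchings enumerate the numerator of $x_\gamma$ \cite{Mus,MS}. A matching can be recorded by the set of tiles that it encloses when it is laid over the minimal matching \cite{MSW}. We shall work with these sets, which obey the following rule.

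\begin{Rule}\label{rule}
Write $\tau\to\tau'$ if $\tau'=\tau^+_\Delta$ for some triangle $\Delta$. A set $I$ of tiles crossed by $\gamma$ is \emph{admissible} for $\gamma$ if, whenever $\gamma$ crosses both $\tau$ and $\tau'$ and $\tau\to\tau'$, we have $\tau\in I\Rightarrow\tau'\in I$.
\end{Rule}

The next lemma is the known matching formula in this language. We include a proof in order to fix conventions.

\begin{Lem}\label{expand}
For each diagonal $\gamma$ there is a Laurent monomial $m_\gamma$ such that
$$x_\gamma=m_\gamma\sum_{I\ \mathrm{admissible}}\ \prod_{\tau\in I}\hy_\tau .$$
\end{Lem}

\begin{proof}
If $\gamma\in\TT$, take $m_\gamma=x_\gamma$. Otherwise let $\gamma$ run from $a$ to $b$, crossing $\rho_1,\dots,\rho_d\in\TT$ in this order. Let $l_i$ and $r_i$ be the left and right endpoints of $\rho_i$, and put $x_{pp}=0$. Ptolemy's relation
$$x_{ac}\,x_{\rho_i}=x_{al_i}x_{r_ic}+x_{ar_i}x_{l_ic}$$
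holds when $c$ lies beyond $\rho_i$, and also when $c$ is an endpoint of $\rho_i$. Applying it for $i=d,\dots,1$ gives
$$x_\gamma=\sum_{p_1,\dots,p_d}x_{q_0p_1}\prod_{i=1}^d\frac{x_{q_ip_{i+1}}}{x_{\rho_i}}.$$
Here $\{p_i,q_i\}=\{l_i,r_i\}$, $q_0=a$ and $p_{d+1}=b$. Each $q_ip_{i+1}$ is either a side of a triangle of $\TT$ or a single point.

Index a term by $I=\{\rho_i:p_i=r_i\}$. If $\rho_i$ and $\rho_{i+1}$ share their left endpoint, then $\rho_i\to\rho_{i+1}$, and $x_{q_ip_{i+1}}$ vanishes exactly when $\rho_i\in I$ and $\rho_{i+1}\notin I$. If they share their right endpoint, the same holds with $\rho_i$ and $\rho_{i+1}$ exchanged. So the nonzero terms are indexed by the admissible sets.

Suppose that $\rho_i\notin I$ and that both $I$ and $I\cup\{\rho_i\}$ are admissible. Then $q_{i-1}$ and $p_{i+1}$ are the two vertices of the tile that are not on $\rho_i$. The ratio of the two terms is
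$$\frac{x_{q_{i-1}r_i}\,x_{l_ip_{i+1}}}{x_{q_{i-1}l_i}\,x_{r_ip_{i+1}}}=\hy_{\rho_i}.$$
The arrows among $\rho_1,\dots,\rho_d$ form an oriented path, so every admissible set can be built from $\emptyset$ one tile at a time through admissible sets. The lemma follows, with $m_\gamma$ the term indexed by $\emptyset$.
\end{proof}

A \emph{configuration} for $\Gamma$ is a family $\II=(I_\gamma)_{\gamma\in\Gamma}$ of admissible sets, where repeated members of $\Gamma$ are treated as distinct. Its \emph{tile count} $e(\II)\in\z^n$ has as its $k$th entry the number of $\gamma$ with $\tau_k\in I_\gamma$. Let $c(e)$ be the number of configurations with tile count $e$. By Lemma \ref{expand},
\begin{equation}\label{product}
x_\Gamma=m_\Gamma\sum_{e\in\z^n}c(e)\,\hy^e
\end{equation}
for a Laurent monomial $m_\Gamma$.

\begin{Prop}\label{tiles}
If $\Gamma$ surrounds no triangle of $\TT$, then for all $e,w\in\z^n$ the sequence $\big(c(e+tw)\big)_{t\in\z}$ is log-concave and has no internal zeros.
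\end{Prop}

We prove this in three steps. The first is to superimpose two configurations $\II$ and $\II'$. Their \emph{superposition} is the family of pairs $(I_\gamma\cap I'_\gamma,\,I_\gamma\cup I'_\gamma)$. For each $\gamma$, the tiles lying in exactly one of $I_\gamma$ and $I'_\gamma$ split into maximal \emph{runs} of tiles that are consecutive along $\gamma$. These are the regions enclosed by the cycles that appear when the two matchings of $G_\gamma$ are drawn together. List the runs of all the $\gamma\in\Gamma$, and let $a_1,\dots,a_m\in\{0,1\}^n$ be their indicator vectors.

\begin{Lem}\label{swap}
The pairs $(\II,\II')$ with a given superposition are in bijection with the sign vectors $\epsilon\in\{\pm1\}^m$. The sum $e(\II)+e(\II')$ is the same for all of them, and
$$e(\II)-e(\II')=\sum_i\epsilon_ia_i .$$
\end{Lem}

\begin{proof}
Let $\tau\to\tau'$ be consecutive tiles along $\gamma$. If $\tau$ lies in only one of $I_\gamma$ and $I'_\gamma$, then $\tau'$ lies in that set too. Hence each run lies wholly in $I_\gamma$ or wholly in $I'_\gamma$. Let $\epsilon_i$ be $+1$ or $-1$ accordingly.

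Conversely, give each run to either of the two sets, and give the intersection to both. We check Rule \ref{rule} for $\tau\to\tau'$. If $\tau$ is in a run, then $\tau'$ is in the same run or in the intersection. If $\tau$ is in the intersection, then so is $\tau'$. In both cases the rule holds. The assertions about tile counts are immediate.
\end{proof}

The second step is the only one that uses the hypothesis on $\Gamma$. We need two standard facts.
\begin{itemize}
\item The incidence matrix of the edges of an oriented tree against any list of directed paths in it is totally unimodular \cite[\S 19.3]{Sch}.
\item If $A$ is totally unimodular and $w$ is an integer vector, then every vertex of the polytope $\{\theta\in[0,1]^m:A\theta=w\}$ is integral \cite[\S 19.1]{Sch}.
\end{itemize}

\begin{Lem}\label{split}
Suppose that $\Gamma$ surrounds no triangle, and let $a_1,\dots,a_m$ be indicator vectors of runs. If $\sum_i\epsilon_ia_i=kw$ with $\epsilon_i=\pm1$, $k\geq1$ and $w\in\z^n$, then $\sum_{i\in S}\epsilon_ia_i=w$ for some subset $S$ of the indices.
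\end{Lem}

\begin{proof}
The triangles of $\TT$ are the nodes of a tree whose edges correspond to the diagonals of $\TT$. At most two corners of any triangle are cut. So we may label the sides of each triangle ``in'' and ``out'' in such a way that the two sides at a cut corner get different labels. This property survives when all the labels of one triangle are reversed. Working outward from one node, we may therefore arrange that every diagonal gets different labels from its two triangles. This orients the tree.

A run is a path in the tree, and at each of its interior nodes it passes a cut corner. Hence it is a directed path. The matrix $A$ with columns $\epsilon_ia_i$ is thus totally unimodular. The polytope $\{\theta\in[0,1]^m:A\theta=w\}$ contains $(1/k,\dots,1/k)$, so it has an integral vertex. This vertex is the indicator vector of the required set $S$.
\end{proof}

Lemma \ref{split} will show that a balanced swap exists. In the third step, a second superposition shows that balanced swaps are the most numerous.

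\begin{Lem}\label{center}
In the setting of Lemma \ref{split}, let $N(r)$ be the number of $\epsilon\in\{\pm1\}^m$ with $\sum_i\epsilon_ia_i=r$. If $\sum_ia_i\in2\z^n$, then $N(r)\leq N(0)$ for all $r$.
\end{Lem}

\begin{proof}
Lemma \ref{split} with $k=2$ and all $\epsilon_i=1$ splits the vectors into two groups with equal sums. So $N(0)\geq1$. We now use induction on $m$, the case $m=0$ being clear.

For a subset $S$ of the indices, let $N_S$ be the same counting function for the vectors $a_i$ with $i\in S$. Consider the pairs $(\epsilon,\epsilon')$ whose signed sums are $r$ and $-r$. There are $N(r)N(-r)=N(r)^2$ of them. If $S$ is the set on which $\epsilon$ and $\epsilon'$ agree, the conditions on the pair say that
$$\sum_{i\in S}\epsilon_ia_i=0\qquad\mbox{and}\qquad\sum_{i\notin S}\epsilon_ia_i=r.$$
Therefore
\begin{equation}\label{square}
N(r)^2=\sum_SN_S(0)\,N_{S^c}(r).
\end{equation}
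If $N_S(0)>0$, then $\sum_{i\in S}a_i\in2\z^n$, and so $\sum_{i\notin S}a_i\in2\z^n$ as well. If also $S\neq\emptyset$, induction gives $N_{S^c}(r)\leq N_{S^c}(0)$. The one remaining term, for $S=\emptyset$, equals $N(r)$. Comparing (\ref{square}) for $r$ and for $0$, we obtain
$$N(r)^2-N(r)\leq N(0)^2-N(0).$$
Since $t^2-t$ is strictly increasing for $t\geq1$ and $N(0)\geq1$, we conclude that $N(r)\leq N(0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tiles}]
Sort the pairs $(\II,\II')$ with $e(\II)+e(\II')=2e$ by their superposition. By Lemma \ref{swap}, a given superposition contributes $N(2w)$ to $c(e+w)c(e-w)$ and contributes $N(0)$ to $c(e)^2$. The sum $\sum_ia_i$ equals $2e$ minus twice the tile count of the intersections, so Lemma \ref{center} applies. Summing over superpositions gives
$$c(e+w)\,c(e-w)\leq c(e)^2 .$$

Now suppose that $e(\II)=e+kw$ and $e(\II')=e$, where $k\geq2$. Choose $S$ as in Lemma \ref{split}, and swap the runs indexed by $S$. The second configuration then has tile count $e+w$. Repeating this shows that $c(e+tw)>0$ for $0\leq t\leq k$.
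\end{proof}

To pass from tile counts to exponents, let $E_\sigma(e)$ be the exponent of $x_\sigma$ in $\hy^e$, where $\sigma$ is a side of the polygon or a diagonal of $\TT$. We put $e_\sigma=0$ for the sides of the polygon. Then
\begin{equation}\label{exponent}
E_\sigma(e)=\sum_{\Delta\supset\sigma}\big(e_{\sigma^-_\Delta}-e_{\sigma^+_\Delta}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We claim that each coordinate $e_\tau$ is an integer combination of the linear forms $E_\sigma$. Choose one of the two parts into which $\tau$ cuts the polygon, and use induction on the size of that part. Let $\Delta$ be the triangle on $\tau$ in this part, and let $\sigma$ be another side of $\Delta$. By (\ref{exponent}), $E_\sigma$ equals $\pm e_\tau$ plus an integer combination of the $e_{\tau'}$ for diagonals $\tau'$ inside the part. Each such $\tau'$ cuts off a smaller part, and the claim follows.

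Thus the map $E$ has an integer left inverse. So it is injective, and an integer vector with a nonzero multiple in $E(\z^n)$ lies in $E(\z^n)$ itself. By (\ref{product}), a line of $x_\Gamma$ with at least two nonzero terms is then one of the sequences in Proposition \ref{tiles}. For the other lines there is nothing to prove.
\end{proof}

\begin{Rem}
For Eulerian orientations of a graph, we know the squaring identity (\ref{square}) and the accompanying induction from Csikv\'ari and Imolay \cite{CI}. We also recall a recent announcement, by Leake and Yekta, of log-concavity along lines for lattice point counts in totally unimodular polytopes. We have not been able to check that reference, and we use nothing from it. We claim no novelty for Lemma \ref{center} in isolation.
\end{Rem}

\begin{Rem}
Every orientation of the diagram $A_n$ arises from a triangulation without internal triangles. The admissible sets for the various $\gamma$ are then the subrepresentations of the indecomposable representations of this quiver. The series $\sum_e\chi(\mathrm{Gr}_e(V))y^e$ is multiplicative under direct sums \cite{CC}. So Proposition \ref{tiles} says that, for every complex representation $V$ of a quiver of type $A_n$, the Euler characteristics of its quiver Grassmannians are log-concave along every line of dimension vectors.
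\end{Rem}

\section{$A_{2m}$}\label{even}

From now on the boundary variables are set to $1$. Then $\hy^e=x^{Be}$, where $B$ is the $n\times n$ exchange matrix of $\TT$ up to an overall sign. If $B$ has a kernel, several tile counts contribute to one Laurent coefficient. In even rank this does not happen.

\begin{Prop}\label{unimod}
If $n$ is even, then $B:\z^n\to\z^n$ is a bijection.
\end{Prop}

This is well known. We prove it by finding the tile counts that correspond to coordinate directions, since these are needed again in Section \ref{ten}.

\begin{Lem}\label{color}
Let $Q$ be a polygon which is a union of triangles of $\TT$ and has an even number of vertices. Color its vertices alternately black and white. Let $v_\tau=1$ for the black--black diagonals of $\TT$ in $Q$, let $v_\tau=-1$ for the white--white ones, and let $v_\tau=0$ for all other $\tau\in\TT$. Then $E_\sigma(v)=\pm1$ if $\sigma$ is a side of $Q$, and $E_\sigma(v)=0$ otherwise.
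\end{Lem}

\begin{proof}
Let $\phi$ be $\frac12$ on black vertices and $-\frac12$ on white vertices. Then $v_{ab}=\phi(a)+\phi(b)$ for every side $ab$ of a triangle in $Q$. A triangle of $Q$ with clockwise vertices $a,b,c$ contributes
$$v_{ca}-v_{bc}=\phi(a)-\phi(b)$$
to $E_{ab}(v)$. Triangles outside $Q$ contribute nothing. A diagonal inside $Q$ is traversed in opposite directions by its two triangles, so its two contributions cancel. A side of $Q$ receives one contribution, which is $\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unimod} and Theorem \ref{main}(2)]
Since $n+3$ is odd, each diagonal $\tau_j$ cuts off a polygon $Q$ with an even number of vertices. The other sides of $Q$ lie on the boundary, so Lemma \ref{color} gives $\hy^v=x_j^{\pm1}$. Hence $B$ maps onto $\z^n$, and is therefore a bijection. By (\ref{product}), every line of the coefficient-free expansion of $x_\Gamma$ is one of the sequences in Proposition \ref{tiles}.
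\end{proof}

\section{$A_5$, $A_7$ and $A_9$}\label{odd}

When $n$ is odd, Lemma \ref{color} applied to the whole polygon gives a vector in the kernel of $B$. A Laurent coefficient is then a sum of values of $c$ along this vector, and the summation can destroy log-concavity.

\begin{Prop}\label{oddprop}
Conjecture \ref{conj} fails for an acyclic seed in each odd rank $n\geq5$. For the bipartite seed, log-concavity fails in each odd rank $n\geq7$, and unimodality fails in each odd rank $n\geq9$.
\end{Prop}

We treat the smallest ranks directly and then enlarge the polygon. In the computations we record a configuration by the sets
$$S_k=\{\gamma\in\Gamma:\tau_k\in I_\gamma\},\qquad |S_k|=e_k .$$

\begin{Lem}\label{five}
Number the vertices of an octagon $1,\dots,8$ clockwise, and let $\tau_1,\dots,\tau_5$ be the diagonals $28$, $38$, $48$, $47$, $57$. This seed is acyclic. The cluster monomial $x_{16}\,(x_{25})^{14}$ has a coordinate line whose nonzero terms are $3003$ times
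$$15,\quad 85,\quad 512 .$$
Since $85^2=7225<7680=15\cdot512$, this line is not log-concave.
\end{Lem}

\begin{proof}
The diagonals $\gamma=16$ and $25$ do not cross. The first crosses all five tiles, and the second crosses $\tau_2,\tau_3,\tau_4$. The arrows are $\tau_1\leftarrow\tau_2\leftarrow\tau_3\to\tau_4\leftarrow\tau_5$, and
$$\hy^e=x_1^{e_2}\,x_2^{e_3-e_1}\,x_3^{-e_2-e_4}\,x_4^{e_3+e_5}\,x_5^{-e_4}.$$
Fix the exponents of $x_1,x_3,x_4,x_5$ by requiring $e_2=10$, $e_4=8$ and $e_3+e_5=8$. The exponent of $x_2$ in $\hy^e$ is then $8-(e_1+e_5)$, and $e_1,e_5\in\{0,1\}$.

A configuration consists of subsets $S_2,S_3,S_4$ of the $15$ members of $\Gamma$, with $S_3\subseteq S_2\cap S_4$. If $e_1=0$ we need $\gamma\notin S_2$, and if $e_5=1$ we need $\gamma\in S_4$. The counts are as follows.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l}
(e_1,e_5)&\mbox{conditions}&\mbox{number of configurations}\\ \hline
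(0,0)&S_3=S_4,\ \gamma\notin S_2&\binom{14}{10}\binom{10}{8}=3003\cdot15\\
(1,0)&S_3=S_4&\binom{15}{10}\binom{10}{8}=3003\cdot45\\
(0,1)&S_4=S_3\cup\{\gamma\},\ \gamma\notin S_2&\binom{14}{10}\binom{10}{7}=3003\cdot40\\
(1,1)&|S_3|=7,\ \gamma\in S_4&\binom{14}{7}\cdot8\cdot\binom{8}{3}=3003\cdot512
\end{array}$$
In the last row we have chosen $S_4$, then $S_3$, then $S_2$. The two middle rows contribute to the same Laurent coefficient.
\end{proof}

We turn to the bipartite seed, which is the seed studied in \cite{Mus}. Name the vertices $z_0,\dots,z_{n+2}$ so that, in clockwise order, those of even index come first in increasing order, followed by those of odd index in decreasing order. Let $\tau_k=z_kz_{k+1}$ for $1\leq k\leq n$. For $a<b$, the diagonal $z_az_b$ crosses $\tau_{a+1},\dots,\tau_{b-2}$. The arrows point from odd tiles to the adjacent even tiles. With $x_0=x_{n+1}=1$, the weight $\hy_{\tau_k}$ equals $x_{k-1}x_{k+1}$ for odd $k$ and its inverse for even $k$.

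\begin{Lem}\label{seven}
Let $\gamma=z_0z_9$, $\delta=z_1z_5$, $\delta'=z_2z_8$, and $M=x_\gamma\,x_\delta^4\,x_{\delta'}^{15}$. In the bipartite seed of $A_7$, the cluster monomial $M$ has a coordinate line with consecutive terms proportional to
$$1,\quad 16,\quad 288.$$
In the bipartite seed of $A_9$, the cluster monomial $M\,x_{z_8z_{11}}^{18}$ has a coordinate line with consecutive terms proportional to
$$18,\quad 17,\quad 18.$$
\end{Lem}

\begin{proof}
The diagonals $\gamma$, $\delta$ and $\delta'$ are pairwise noncrossing. They cross the tiles numbered $1$ to $7$, $2$ to $3$, and $3$ to $6$ respectively. Let $n=7$ and $1\leq r\leq4$. Fix the exponents of all the variables except $x_4$ by requiring
$$e_2=r,\qquad e_4=e_6=8,\qquad e_1+e_3=r+8,\qquad e_5+e_7=8 .$$
The exponent of $x_4$ in $\hy^e$ is then $r+16-(e_1+e_7)$, and $e_1,e_7\in\{0,1\}$.

The set $S_2$ is chosen among $\gamma$ and the four copies of $\delta$. The sets $S_4$ and $S_6$ are chosen among $\gamma$ and the fifteen copies of $\delta'$, and $S_5\subseteq S_4\cap S_6$. The members allowed in $S_3$ are the copies of $\delta$ in $S_2$, the copies of $\delta'$ in $S_4$, and $\gamma$ if it lies in $S_2\cap S_4$. There are $r+8$ of these if $\gamma\notin S_2\cup S_4$, and $r+7$ otherwise.

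So $e_1=0$ forces $\gamma\notin S_2\cup S_4$, while $e_1=1$ forces $\gamma\in S_2$. In both cases $S_3$ is determined by $S_2$ and $S_4$. Next, $e_7=0$ forces $S_4=S_5=S_6$, while $e_7=1$ forces $|S_5|=7$ and $\gamma\in S_6$. Writing $C=\binom{15}{7}=\binom{15}{8}$, we obtain the following counts.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l}
(e_1,e_7)&\mbox{choices of }S_2&\mbox{choices of }(S_4,S_5,S_6)\\ \hline
(0,0)&\binom4r&\binom{15}{8}=C\\
(1,0)&\binom4{r-1}&\binom{16}{8}=2C\\
(0,1)&\binom4r&\binom{15}{7}\cdot8=8C\\
(1,1)&\binom4{r-1}&\binom{15}{7}\cdot8\cdot9=72C
\end{array}$$
In the third row we have chosen $S_5$ and then $S_4$, since $S_6=S_5\cup\{\gamma\}$. In the last row we have chosen $S_6$, then $S_5$, then $S_4$. For $r=4$ the three Laurent coefficients are $C$, $8C+8C$ and $288C$.

Now let $n=9$. The diagonal $z_8z_{11}$ crosses none of $\gamma,\delta,\delta'$, and the only tile it crosses is $\tau_9$. Thus $e_8=0$. Keep the conditions above, and fix the exponent of $x_8$ by requiring $e_7+e_9=1$. The choice of $S_9$ multiplies the rows with $e_7=0$ by $18$ and leaves the others unchanged. For $r=1$ the three coefficients are $72C$, $36C+32C$ and $72C$.
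\end{proof}

\begin{Lem}\label{glue}
Let $a_{-1},a_0,a_1$ be consecutive terms on a coordinate line of a cluster monomial $x_\Gamma$ in the seed $\TT$. Glue a quadrilateral with a diagonal $\tau$ to a side $\sigma$ of the polygon. Then in the seed $\TT\cup\{\sigma,\tau\}$ there are cluster monomials with three consecutive terms on a coordinate line that, after division by a common positive factor, are arbitrarily close to $a_{-1},a_0,a_1$.
\end{Lem}

\begin{proof}
In the larger polygon write $x_\Gamma=\sum_{u,s}a_{u,s}\,x^ux_\sigma^s$, where $x^u$ is a monomial in the cluster of $\TT$. The old coefficient of $x^u$ is $\sum_sa_{u,s}$. The other diagonal $\tau'$ of the quadrilateral crosses no member of $\Gamma$, and $x_{\tau'}=(1+x_\sigma)/x_\tau$. In the cluster monomial $x_\Gamma\,x_{\tau'}^{2L}$, the coefficient of $x^ux_\sigma^Lx_\tau^{-2L}$ is
$$\sum_s\binom{2L}{L-s}a_{u,s}.$$
After division by $\binom{2L}{L}$, this finite sum tends to $\sum_sa_{u,s}$ as $L\to\infty$.
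\end{proof}

\begin{proof}[Proof of Proposition \ref{oddprop}]
The failures in Lemmas \ref{five} and \ref{seven} are strict inequalities, so Lemma \ref{glue} carries each of them from rank $n$ to rank $n+2$. If $\sigma$ belongs to a triangle with two boundary sides, the gluing creates no internal triangle. For the bipartite seed we take $\sigma=z_{n+1}z_{n+2}$ and $\tau=z_{n+2}z_{n+3}$, and the new seed is again bipartite. This proves the proposition, which is Theorem \ref{main}(3).
\end{proof}

\section{$A_{10}$}\label{ten}

It remains to see what happens when a triangle is surrounded. Three runs that cut its three corners together cover each of its sides twice, but they cannot be divided into two groups that cover each side once. So Lemma \ref{split} fails. We now add further tiles in order to make this obstruction dominate the count.

Let $Q$ be a $12$-gon with vertices numbered clockwise modulo $12$. Triangulate it by the nine diagonals
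$$\alpha_i=(4i,\,4i+4),\qquad\beta_i=(4i,\,4i+3),\qquad\eta_i=(4i+1,\,4i+3),$$
where $i\in\z/3$. The arrows are
$$\alpha_i\to\alpha_{i+1},\qquad\alpha_i\to\beta_i,\qquad\eta_i\to\beta_i.$$
For $n\geq10$, glue a polygon with $n-7$ vertices to the side $\sigma=(1,2)$ of $Q$, and triangulate it as a fan from vertex $1$. This gives a triangulation of an $(n+3)$-gon. Its only internal triangle is the one with sides $\alpha_0,\alpha_1,\alpha_2$.

The six diagonals
$$\gamma_i=(4i+2,\,4i+5),\qquad\delta_i=(4i+2,\,4i+4)$$
of $Q$ are pairwise noncrossing. The diagonal $\gamma_i$ crosses $\eta_i,\beta_i,\alpha_i,\alpha_{i+1},\beta_{i+1}$, and $\delta_i$ crosses $\eta_i,\beta_i$.

\begin{Prop}\label{tenprop}
Let $h\geq1$ be an integer, $s=(h+1)^2$ and $K=(h+1)s-1$. The cluster monomial $\prod_{i}x_{\gamma_i}x_{\delta_i}^{K-1}$ has a coordinate line with consecutive terms proportional to numbers $c_0,c_1,c_2$ that satisfy
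$$c_0=h^3,\qquad c_1\leq3(h+1)^2+1,\qquad c_2>h^3 .$$
\end{Prop}

\begin{proof}
The expansion involves only $x_\sigma$ and the nine diagonals of $Q$, and it is the same Laurent polynomial for all $n\geq10$. So we may take $n=10$. Color the even vertices of $Q$ black. The vector $v$ of Lemma \ref{color} equals $1$ on each $\alpha_i$, $0$ on each $\beta_i$, and $-1$ on each $\eta_i$. It satisfies $\hy^v=x_\sigma^{\pm1}$. By Proposition \ref{unimod}, the numbers of configurations with
$$e_{\alpha_i}=t,\qquad e_{\beta_i}=s,\qquad e_{\eta_i}=s-t\qquad(i\in\z/3)$$
form a coordinate line as $t$ varies.

Let $A_i\subseteq\{\gamma_{i-1},\gamma_i\}$ be the set of members of $\Gamma$ that use the tile $\alpha_i$, so that $|A_i|=t$. Once $A_i$ is given, the choices at $\beta_i$ and $\eta_i$ are independent of all other choices. The tile $\eta_i$ is crossed by $K$ members, namely $\gamma_i$ and the copies of $\delta_i$. The tile $\beta_i$ is crossed by these and by $\gamma_{i-1}$. We must choose an $s$-set $S_{\beta_i}\supseteq A_i$ and an $(s-t)$-subset of $S_{\beta_i}\setminus\{\gamma_{i-1}\}$. The numbers of choices are as follows.
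$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
A_i&\mbox{number of choices}&\mbox{divided by }\binom{K}{s-1}\\ \hline
\emptyset&\binom{K}{s}&(K-s+1)/s=h\\
\{\gamma_{i-1}\}&\binom{K}{s-1}&1\\
\{\gamma_i\}&s\binom{K-1}{s-1}+\binom{K-1}{s-2}&\lambda=(hs^2+s-1)/K\\
\{\gamma_{i-1},\gamma_i\}&(s-1)\binom{K-1}{s-2}&\mu=(s-1)^2/K
\end{array}$$
The two terms in the third row correspond to $\gamma_{i-1}\notin S_{\beta_i}$ and $\gamma_{i-1}\in S_{\beta_i}$.

The only remaining condition is that $\gamma_i\in A_i$ implies $\gamma_i\in A_{i+1}$. It holds automatically for $t=0$ and $t=2$. For $t=1$ it says that $A_i=\{\gamma_i\}$ for at most one $i$, since any two elements of $\z/3$ are consecutive. After division by $\binom{K}{s-1}^3$, the three coefficients are therefore
$$c_0=h^3,\qquad c_1=1+3\lambda,\qquad c_2=\mu^3 .$$
Finally, $sK-(hs^2+s-1)=(s-1)^2$ shows that $\lambda\leq s$, and $\mu>(s-2)/(h+1)\geq h$.
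\end{proof}

For $h=5$ we get $c_1\leq109<125=c_0<c_2$, so the line is neither unimodal nor log-concave. As $h\to\infty$, both $c_1/c_0$ and $c_1/c_2$ tend to zero. This proves part (4) and completes the proof of Theorem \ref{main}.

\begin{Rem}
The same three numbers are values of $c$ along a line of tile counts. Hence the hypothesis on $\Gamma$ cannot be dropped from Proposition \ref{tiles} or from Theorem \ref{main}(1), even for cluster monomials.
\end{Rem}

\section{Future Directions}

Conjecture \ref{conj} holds for $n\leq2$, and we have shown that it fails for all $n\geq5$ except possibly $n=6$ and $n=8$. We have not decided the ranks $3$, $4$, $6$ and $8$. In the last three of these, Theorem \ref{main}(2) leaves only the cluster monomials that surround a triangle. In odd rank the fan and the bipartite seed behave in opposite ways, and it would be interesting to know exactly which orientations of $A_n$ satisfy the conjecture.

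Proposition \ref{tiles} compares tile counts that lie on one line. One may ask whether, under the same hypothesis,
$$c(e^{(1)})\cdots c(e^{(k)})\leq c(e)^k\qquad\mbox{whenever}\qquad e^{(1)}+\dots+e^{(k)}=ke .$$
This would call for superimposing $k$ configurations at once, and we know of no analogue of (\ref{square}) for $k\geq3$.

Lastly, \cite{Mus} provides graphs for types $B_n$, $C_n$ and $D_n$, in which a tile may occur twice and three tiles may be attached to one hexagon. Their matchings can be superimposed in the same way, but our proof of Lemma \ref{split} does not apply to them. Finding the directions in which their coefficients are log-concave is a natural next problem.

\end{document}
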